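\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\e}{\epsilon}

\title{A Short Proof and a Correction of the Characterization of\\
$1$-sided error Strongly-Testable Monotone and Hereditary Properties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ito, Khoury and Newman stated characterizations of the monotone and the
hereditary graph properties that can be tested with $1$-sided error and a
constant number of queries in three bounded-degree models. We give one short
argument that covers both kinds of property in all three models.

For undirected graphs, and for digraphs with both degrees bounded, it proves
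their theorems as stated. For digraphs in which only the out-degree is bounded,
it proves that their condition is sufficient. Their claim that the condition is
also necessary is false: the property of having at most one edge is a
counterexample. Our argument gives a corrected condition that is necessary and
sufficient.
\end{abstract}

\section{Introduction}

A basic question in graph property testing \cite{GGR98} is which properties are
\emph{strongly-testable}, that is, testable with a number of queries that does
not grow with the graph. For $1$-sided error tests of dense graphs it is
answered in \cite{AS08}. For bounded-degree graphs \cite{GR02} and digraphs
\cite{BR02}, Ito, Khoury and Newman \cite{IKN} addressed it for monotone and for
hereditary properties.

They consider undirected graphs and two directed models. In the $FB(d)$-model
both degrees are bounded and edges can be followed in both directions. In the
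$F(d)$-model only out-degrees are bounded and edges can only be followed
forward. Their theorems say that a monotone (hereditary) property is
strongly-testable exactly when it can be approximated by forbidding subgraphs
(induced subgraphs) of bounded size. In the $F(d)$-model they also require the
forbidden graphs to be \emph{rooted}: each component must be reachable from one
of its vertices.

We prove the theorems for the undirected and $FB(d)$ models
\cite[Theorems 6.3 and 6.4]{IKN}, and the `if' parts of those for the
$F(d)$-model \cite[Theorems 3.3 and 3.4]{IKN}, exactly as stated. \emph{The
`only-if' parts of the latter two theorems are false}
(Proposition~\ref{prop:false}), so we prove a corrected version. The obstacle is
a vertex that is reached from a constant fraction of the graph, which we call a
\emph{hub}. Independent searches can meet at a hub, and a test can then see a
witness that is not rooted. The correction is to ask that a witness be rooted
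only after some hubs are deleted from it.

\medskip\noindent
{\bf Related results:}
The closest work is \cite{IKN}. We know of no other proof of its theorems, and
of no earlier mention of the error. The difficulty of finding non-rooted
subgraphs by forward queries is studied in \cite{HS12,PW23}. Frequently reached
vertices play a similar role in the random-neighbour model for undirected
graphs. They are where random explorations overlap in \cite{CFPS20}, and they
govern the characterization of Lachish, Levi, Newman and Reidl \cite{LLNR26} for
degenerate graphs. As in our counterexample, a forbidden family can be testable
there although one of its members is not.

\medskip\noindent
{\bf Techniques and description of results:}
The argument in \cite{IKN} goes through canonical testers, configurations and an
$\Omega(\sqrt n)$ lower bound. It has separate removal arguments for subgraphs,
for connected and disconnected induced subgraphs, and for the $FB(d)$-model. We
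use three lemmas, each proved once for all cases. The only outside result we need
is the sunflower lemma.

For the `if' part we colour the input at random, so that components of a
forbidden graph that are found independently always fit together. This is
colour-coding \cite{AYZ95} combined with random separation \cite{CCC06}; random
colourings are also used for testing in \cite{CS19}. If the test usually fails,
threshold rounding as in \cite{H82} yields a light set of vertices that meets all
witnesses. We weight vertices by in-degree, which corresponds to the edge
sampling of \cite{IKN}. A sunflower then shows how to reattach this set without
creating any new small subgraph.

For the `only-if' part we forbid every small graph that the property excludes,
and examine one rejecting run on a randomly labelled input. Random labelling is
the idea behind canonical testers \cite{GT03,GR11}, but we do not need to
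construct one.

\medskip\noindent
{\bf Organization:}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:results} states the
theorems, derives the valid statements of \cite{IKN} from them, and gives the
counterexample. The theorems are proved in Section~\ref{sec:proofs}.
Section~\ref{sec:appl} has two applications, and Section~\ref{sec:concl} some
closing remarks.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph related notations}

Fix $d\ge1$ and put $b=2d+1$. Graphs have no loops or multiple edges, but
anti-parallel edges are allowed. A query to a vertex $v$ returns
\begin{itemize}
\item in the $F(d)$-model, its set of at most $d$ out-neighbours;
\item in the $FB(d)$-model, its sets of at most $d$ out-neighbours and at most
$d$ in-neighbours;
\item in the undirected model, its set of at most $d$ neighbours.
\end{itemize}
From now on `graph' means a graph of the model under discussion. Let $N[v]$
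consist of $v$ and the vertices returned for $v$, so that $|N[v]|\le b$. Put
$N[U]=\bigcup_{v\in U}N[v]$. The \emph{discs} around $v$ are $D_0(v)=\{v\}$ and
$D_{t+1}(v)=N[D_t(v)]$, so $|D_t(v)|\le b^t$. A vertex is \emph{reachable} from
$v$ if it lies in one of these discs. Components are always taken with edge
directions ignored.

An \emph{appearance} of $H$ in $G$ is an injection $V(H)\to V(G)$ that maps edges
to edges. It is \emph{induced} if it also maps non-edges to non-edges. An
\emph{$r$-set} is a family of graphs with at most $r$ vertices each. An
$\cH$-appearance is an appearance of some member of $\cH$.

\subsection{Properties and testers}

A property $P=\bigcup_nP_n$ is a class of graphs closed under isomorphism, where
$P_n$ consists of its $n$-vertex members. It is \emph{monotone} if it is closed
under deleting edges, and \emph{hereditary} if it is closed under deleting
vertices. An $n$-vertex graph is \emph{$\e$-close} to $P_n$ if at most $\e dn$
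edge insertions and deletions turn it into a member of $P_n$. Otherwise it is
\emph{$\e$-far}.

An \emph{$\e$-test} is given $n$ and queries a graph whose vertices are labelled
$1,\dots,n$. It must accept members of $P_n$ with probability $1$, and reject
$\e$-far graphs with probability at least $1/2$. As in \cite{IKN}, tests are
non-uniform in $n$ and $\e$. We call $P$ \emph{strongly-testable} if for every
$\e\in(0,1)$ it has an $\e$-test whose number of queries is bounded independently
of $n$.

\section{Our main results}\label{sec:results}

\begin{definition}[Rooted graph]
A graph is \emph{rooted} if every component has a vertex, its \emph{root}, from
which the whole component is reachable. The graph with no vertices is rooted.
\end{definition}

In the $F(d)$-model this is the definition of \cite{IKN}. In the other two models
every graph is rooted.

\begin{definition}[Hub, $r$-rooted appearance]
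A vertex of an $n$-vertex graph $G$ is an \emph{$r$-hub} if it lies in $D_r(v)$
for at least $n/r$ vertices $v$. An appearance $\phi$ of $H$ in $G$ is
\emph{$r$-rooted} if there is a set $K\subseteq V(H)$ such that $H\setminus K$ is
rooted and $\phi(K)$ consists of $r$-hubs.
\end{definition}

Since $\sum_v|D_r(v)|\le nb^r$, a graph has at most $rb^r$ $r$-hubs. The next two
theorems hold in each of the three models.

\begin{theorem}\label{thm:mon}
A monotone property $P$ is strongly-testable if and only if for every
$\e\in(0,1)$ there is an $r$ such that, for every $n$, some $r$-set $\cH=\cH_n$
satisfies:
\begin{itemize}
\item[(a)] no graph in $P_n$ has an $\cH$-appearance;
\item[(b)] every $n$-vertex graph with no $r$-rooted $\cH$-appearance is
$\e/2$-close to $P_n$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:her}
A hereditary property $P$ is strongly-testable if and only if for every
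$\e\in(0,1)$ there are $r$, $n_0$ and an $r$-set $\cH$ such that, for every
$n\ge n_0$, conditions (a) and (b) hold for induced appearances.
\end{theorem}

\noindent
{\bf Some comments on the results:}
The statements in \cite{IKN} have the same quantifiers and the same condition
(a). In place of (b) they have
\begin{itemize}
\item[(b$_0$)] every $n$-vertex graph with no $\cH$-appearance is $\e/2$-close to
$P_n$,
\end{itemize}
and in the $F(d)$-model they require all members of $\cH$ to be rooted. Every
appearance of a rooted graph is $r$-rooted, with $K=\emptyset$. So (b) and
(b$_0$) are the same condition when the members of $\cH$ are rooted, and we
obtain the following.

\begin{corollary}
Theorems 6.3 and 6.4 of \cite{IKN} hold, in the $FB(d)$-model and in the
undirected model. So do the `if' parts of Theorems 3.3 and 3.4 of \cite{IKN}, in
the $F(d)$-model.
\end{corollary}

In a graph without $r$-hubs, only rooted graphs have $r$-rooted appearances. By
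keeping just the rooted members of $\cH$, we therefore also get the `only-if'
parts of \cite[Theorems 3.3 and 3.4]{IKN} with (b$_0$) restricted to graphs
without $r$-hubs. Without a restriction they fail.

\begin{proposition}\label{prop:false}
In the $F(d)$-model, the property $P$ of having at most one edge is monotone,
hereditary and strongly-testable. For $\e=1/(2d)$ and any $n\ge3$, no family of
rooted digraphs satisfies (a) and (b$_0$), either for appearances or for induced
appearances.
\end{proposition}

\begin{proof}
Clearly $P$ is monotone and hereditary. If $n\le2/\e$, a test can read the whole
graph. Otherwise an $\e$-far graph has more than $\e n>2$ vertices with an
outgoing edge, and $O(1/\e)$ random queries reveal two edges with probability at
least $1/2$. So $P$ is strongly-testable.

Let $S_n$ be the \emph{in-star}, in which $n-1$ vertices each send one edge to the
remaining vertex. A subgraph of $S_n$ with two or more edges has a component with
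two vertices of in-degree $0$, so it is not rooted. Thus every rooted subgraph of
$S_n$ has at most one edge. It is therefore an induced subgraph of a member of
$P_n$, and (a) excludes it from $\cH$. Hence $S_n$ has no $\cH$-appearance. But
its distance from $P_n$ is $n-2>n/4=\e dn/2$.
\end{proof}

The faulty step is at the end of the proof of \cite[Theorem 4.9]{IKN}. It assumes
that a test that rejects many disjoint copies of $H$ must find a forbidden
subgraph of $H$. The test may instead find a forbidden graph spread over several
copies. For the property above and $H=S_3$, it finds two disjoint edges.

\section{Proofs of the main results}\label{sec:proofs}

We prove both theorems together. The word `appearance' has its plain meaning for
Theorem~\ref{thm:mon}, and means `induced appearance' for Theorem~\ref{thm:her}
(the \emph{induced case}).

\subsection{The `if' parts of Theorems \ref{thm:mon} and \ref{thm:her}}

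Give a vertex $x$ of $G$ the weight $w(x)=|\{v:x\in N[v]\}|\ge1$, and let
$w(R)=\sum_{x\in R}w(x)$. As $w(R)=\sum_v|N[v]\cap R|$, for a uniformly random
vertex $v$ the set $N[v]$ meets $R$ with probability at least $w(R)/(bn)$.

\begin{lemma}[Removal]\label{lem:removal}
For every $r$ and $\gamma\in(0,1)$ there is an $m$ with the following property.
Let $\cH$ be an $r$-set and $G$ an $n$-vertex graph. Let $S$ be the union of the
discs $D_r(v)$ around $m$ independent uniformly random vertices $v$. Then $G[S]$
has an $\cH$-appearance with probability at least $1/2$, or some set $X$ with
$w(X)\le\gamma n$ meets every $r$-rooted $\cH$-appearance in $G$.
\end{lemma}

\begin{proof}
A \emph{type} is a triple $(H,K,\psi)$ in which $H\in\cH$, the graph $H\setminus K$
is rooted, and $\psi$ is a map from $K$ to the $r$-hubs of $G$ that extends to an
appearance of $H$. Taking one $H$ from each isomorphism class, there are at most
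$M=M(r,d)$ types. Put
\[
p=(r+1)^{-rb},\qquad \delta=\frac{\gamma p}{rM},\qquad
m=\Big\lceil \frac b\delta\ln(2r)\Big\rceil .
\]

Consider a type and a colouring $\chi:V(G)\to\{0,\dots,r\}$. Let $C_1,\dots,C_a$
be the vertex sets of the components of $H\setminus K$, and fix a root in each. An
\emph{$i$-piece} is an appearance $\phi$ of $H[K\cup C_i]$ that extends $\psi$ and
maps $C_i$ to vertices of colour $i$. In the induced case we also require that
only the colours $0$ and $i$ occur on $N[\phi(C_i)]\setminus\psi(K)$.

Any choice of one $i$-piece for each $i$ combines into an appearance of $H$.
Indeed, the colours keep the images of the $C_i$ disjoint, and in the induced case
they also rule out edges between these images. Let $R_i$ be the set of images of
the root of $C_i$ under all $i$-pieces.

\smallskip\noindent
{\bf Case 1:} \emph{for some type and some colouring, $w(R_i)\ge\delta n$ for all
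$i$.} If $N[v]$ meets $R_i$, then $D_r(v)$ contains the image of $C_i$ under an
$i$-piece. For a random $v$ this has probability at least $\delta/b$. Each vertex
of $\psi(K)$ lies in $D_r(v)$ with probability at least $1/r\ge\delta/b$. These are
$a+|K|\le r$ targets, so $S$ contains all of them with probability at least
$1-re^{-m\delta/b}\ge1/2$. In that event $G[S]$ has an appearance of $H$.

\smallskip\noindent
{\bf Case 2:} \emph{for every type and every colouring, some $R_i$ has weight less
than $\delta n$.} For each colouring $\chi$, let $X_\chi$ be the union of one such
set per type, so $w(X_\chi)\le M\delta n$. Choose $\chi$ uniformly at random and
define
\[
X=\{x:\ \Pr[x\in X_\chi]\ge p/r\}.
\]
Then $(p/r)\,w(X)\le\mathbb{E}[w(X_\chi)]\le M\delta n$, and so $w(X)\le\gamma n$.

Let $\phi$ be an $r$-rooted appearance of $H\in\cH$, with its set $K$ and type
$(H,K,\phi|_K)$. The set $N[\phi(V(H))]$ has at most $rb$ vertices. So with
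probability at least $p$, each $\phi(C_i)$ gets colour $i$ and the rest of this
set gets colour $0$. Then $\phi$ restricts to an $i$-piece for every $i$. (In the
induced case there are no edges between $\phi(C_i)$ and $\phi(C_j)$ for $j\ne i$.)
Thus the image of $\phi$ meets every $R_i$, and hence meets $X_\chi$. It follows
that one of its at most $r$ vertices lies in $X_\chi$ with probability at least
$p/r$. That vertex is in $X$.
\end{proof}

We would like to delete $X$, but the number of vertices has to stay $n$. Isolating
$X$ can create forbidden graphs: an in-star acquires an induced `edge plus
isolated vertex' when one leaf is isolated. So we reattach $X$, using the
sunflower lemma of Erd\H{o}s and Rado \cite{ER60}: \emph{among more than
$b!\,(t-1)^b$ distinct sets of size at most $b$, there are $t$ whose pairwise
intersections are all equal.}

\begin{lemma}[Reattachment]\label{lem:pad}
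For every $r$ there is an $n_1$ with the following property. Let $X\subseteq V(G)$
with $|V(G)\setminus X|\ge n_1$. Then there is a set $Z\subseteq V(G)\setminus X$
such that deleting all edges incident with $X$, and then adding all edges from $X$
to $Z$, gives a graph $G'$ for which:
\begin{itemize}
\item[(i)] $|Z|\le d$ in the $F(d)$-model, and $Z=\emptyset$ in the other models;
\item[(ii)] whenever $|W|\le r$, the graph $G'[W]$ is isomorphic to an induced
subgraph of $G\setminus X$, by a map that fixes $W\setminus X$ pointwise.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t=b(r+1)$ and $n_1=b\cdot b!\,t^b$, and take neighbourhoods in $G\setminus X$.
Since $v\in N[v]$, at most $b$ vertices have the same set $N[v]$. So there are $t$
vertices $v$ whose sets $N[v]$ pairwise intersect in the same set $Z$. At least
$br$ of them lie outside $Z$; call these \emph{spare}. A spare $v$ has
$Z\subseteq N[v]\setminus\{v\}$, which gives (i) in the $F(d)$-model. In the other
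models any $z\in Z$ would have $|N[z]|\ge t>b$, so $Z=\emptyset$.

Let $U=W\setminus X$. The sets $N[v]\setminus Z$ of the spare vertices are
disjoint, so at most $b|U|$ of them meet $N[U]$. This leaves at least
$b(r-|U|)\ge|W\cap X|$ spare vertices $v$ with $v\notin N[U]$ and
$N[v]\cap U=Z\cap U$. No two of them are adjacent, since $v'\in N[v]$ would put
$v'$ in $Z$. Mapping $W\cap X$ injectively to such vertices proves (ii).
\end{proof}

\begin{proof}[Proof of the `if' parts]
Fix $\e$ and $n$, and let $r$ and $\cH$ satisfy (a) and (b). If
$n\le\max\{r,2n_1\}$, or if $n<n_0$ in Theorem~\ref{thm:her}, the test reads the
whole graph. Otherwise apply Lemma~\ref{lem:removal} with $2r$ in place of $r$ and
with $\gamma=\e/(4r)$. The test queries all of $S$, and rejects if $G[S]$ has an
$\cH$-appearance. It makes at most $mb^{2r}$ queries, and by (a) it accepts every
member of $P_n$.

Suppose that it rejects $G$ with probability less than $1/2$. Then some set $X$
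with $|X|\le w(X)\le\e n/(4r)$ meets every $2r$-rooted $\cH$-appearance in $G$. Let
$G'$ be given by Lemma~\ref{lem:pad}. At each $x\in X$ we changed at most
$2d+w(x)-1\le2d\,w(x)$ edges, so $G$ and $G'$ differ in at most $\e dn/2$ edges.

In $G'$, a vertex of $X$ is reachable only from itself. So an $r$-hub of $G'$ lies
outside $X$. In $G$ it lies in $D_r(v)$ for at least $n/r-|X|\ge n/(2r)$ vertices
$v$, so it is a $2r$-hub of $G$. By (ii), an $r$-rooted $\cH$-appearance in $G'$
would therefore give a $2r$-rooted one in $G$ that avoids $X$, and there is none.
By (b), $G'$ is $\e/2$-close to $P_n$. Hence $G$ is $\e$-close to $P_n$.
\end{proof}

\subsection{The `only-if' parts of Theorems \ref{thm:mon} and \ref{thm:her}}

Let $T$ be an $\e/2$-test for $P$ that makes at most $q$ queries and, without loss
of generality, at least one. Put $r=2q^2b^{q+1}$.

\begin{lemma}[A rooted run]\label{lem:run}
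Let $n>r$, and let $G$ be $\e/2$-far from $P_n$. Then for some labelling of $G$
there are a rejecting run of $T$ that has positive probability, and a set $W$ of at
most $r$ vertices, such that $N[v]\subseteq W$ for every queried $v$, and the
inclusion of $G[W]$ in $G$ is an $r$-rooted appearance.
\end{lemma}

In the $FB(d)$ and undirected models this is immediate: take any such run, and let
$W$ be the set of vertices it sees.

\begin{proof}
Run $T$ on a uniformly random labelling of $G$. A vertex is \emph{seen} once it has
been queried or returned. Let $v_1,v_2,\dots$ be the queried vertices that had not
been seen before they were queried. Every seen vertex lies in
$W=\bigcup_iD_q(v_i)$, and $|W|\le qb^q$. Given the coins of $T$ and the labels of
the vertices seen earlier, $v_j$ is uniform among the unseen vertices. There are at
least $n-qb\ge n/2$ of these.

Call a vertex \emph{popular} if it lies in $D_{q+1}(v)$ for at least $n/r$ vertices
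$v$. For $i<j$, the probability that $D_{q+1}(v_j)$ contains an unpopular vertex of
$D_{q+1}(v_i)$ is at most $b^{q+1}(n/r)/(n/2)=1/q^2$. There are fewer than $q^2/2$
pairs, and $T$ rejects with probability at least $1/2$. So we can fix a labelling
and a rejecting run of positive probability in which any two of the discs
$D_{q+1}(v_i)$ share only popular vertices.

Let $K$ be the set of vertices that are reachable in $G[W]$ from a popular vertex
of $W$. They are $r$-hubs, because $q+1+|W|\le r$. Put $W_i=D_q(v_i)\setminus K$. A
shortest path from $v_i$ to a vertex of $W_i$ stays in $D_q(v_i)$ and avoids $K$.
So a non-empty $W_i$ is reachable from $v_i$ within $G[W_i]$. For $i\ne j$, a vertex
of $N[W_i]\cap W_j$ would be popular and hence in $K$, so this intersection is
empty. Thus the non-empty $W_i$ are the components of $G[W]\setminus K$, and this
graph is rooted.
\end{proof}

\begin{proof}[Proof of the `only-if' parts]
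For monotone $P$, let $\cH$ consist of the graphs with at most $r$ vertices that
appear in no member of $P_n$. For hereditary $P$, let $\cH$ consist of the graphs
with at most $r$ vertices that are induced subgraphs of members of $P_k$ for only
finitely many $k$. In the second case choose $n_0>r$ larger than all these $k$; this
is possible because $\cH$ is finite up to isomorphism. In both cases (a) holds.

For (b), let $G$ be $\e/2$-far from $P_n$. If $n\le r$, which concerns only monotone
$P$, then $G\in\cH$ and all its vertices are $r$-hubs, so we are done. Otherwise take
the run and the set $W$ of Lemma~\ref{lem:run}. It suffices to show that
$G[W]\in\cH$.

Suppose not. If $P$ is monotone, take a member of $P_n$ in which $G[W]$ appears, and
delete all other edges. If $P$ is hereditary, take a member of $P$ with at least
$n+br$ vertices that has $G[W]$ as an induced subgraph. Delete from it
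$N[W]\setminus W$, and then further vertices outside $W$ until $n$ remain. Either way
we get a graph $G^*\in P_n$ in which $G^*[W]=G[W]$ and $N[W]=W$. Label $G^*$ so that
$W$ keeps its labels. Every query of the run then has the same answer in $G^*$ as in
$G$. So $T$ rejects a member of $P_n$ with positive probability, a contradiction.
\end{proof}

\section{Two applications of the characterization}\label{sec:appl}

Both applications concern the $F(d)$-model. They use the fact that, for fixed $r$, a
large graph with components of bounded size has no $r$-hubs.

\subsection{No condition on single forbidden graphs suffices}

One might hope to repair \cite[Theorem 3.3]{IKN} by replacing the rooted digraphs
with some other class $\mathcal R$. This cannot be done. By the proof of
Proposition~\ref{prop:false}, the `only-if' part would force $\mathcal R$ to contain
a graph $H$ that consists of an in-star with $k\ge2$ edges and possibly some isolated
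vertices. The `if' part would then make the property $Q$ of having no appearance of
$H$ strongly-testable.

Now let $G$ be a large disjoint union of in-stars with $k$ edges each. Its distance
from $Q_n$ is at least $n/(k+1)$, and it has no $r$-hubs. Its rooted subgraphs have
in-degrees at most $1$, so they all appear in members of $Q_n$. For small $\e$, no
family satisfies both (a) and (b). By Theorem~\ref{thm:mon}, $Q$ is not
strongly-testable.

\subsection{Properties closed under disjoint union}

For many natural properties the original statement is correct.

\begin{corollary}
Theorem 3.4 of \cite{IKN} holds as stated for hereditary properties that are closed
under disjoint union.
\end{corollary}

\begin{proof}
Only necessity remains. Let $P$ be such a property and be strongly-testable. We may
assume that it contains the one-vertex graph, since otherwise that graph alone can be
forbidden. Then adding isolated vertices preserves $P$, so a family $\cH$ that
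satisfies (a) for all large $n$ is disjoint from $P$.

Call $H\notin P$ \emph{minimal} if all its proper induced subgraphs are in $P$. A
minimal $H$ is connected. Suppose that it is not rooted, and let $G$ be a large
disjoint union of copies of $H$. Then $G$ is at distance at least $n/|V(H)|$ from
$P_n$ and has no $r$-hubs. Its rooted induced subgraphs are disjoint unions of proper
induced subgraphs of $H$, so they lie in $P$. This contradicts
Theorem~\ref{thm:her}. Hence all minimal graphs are rooted.

Given $\e$, take $r$ and $\cH$ from Theorem~\ref{thm:her}. Each member of $\cH$ has a
minimal induced subgraph. So the minimal graphs with at most $r$ vertices satisfy (a)
and (b$_0$) for all $n\ge n_0$.
\end{proof}

\section{Concluding Discussion}\label{sec:concl}

For a fixed $r$-set $\cH$ of rooted digraphs, our test for having no induced
$\cH$-appearance makes $O_{r,d}(1/\e)$ queries. The test in \cite{IKN} has a quadratic
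dependence on $1/\e$, and a better dependence on $r$ and $d$.

Our argument does not settle the question raised in \cite{IKN} about properties that
are neither monotone nor hereditary. A witness for such a property may specify the
exact degree of a vertex. Lemma~\ref{lem:pad} changes the degrees of vertices outside
$X$, so it can create new witnesses of that kind.

\end{document}
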